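\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\medskip\noindent{\em Proof.}\ }
\begin{document}
\title{Dimensional reduction without convexity\\ on a hyperbolic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Parisi--Sourlas model whose source is the hyperbolic superplane, in the form of a random field equation on the half-plane $\HH$. The potential $U$ need not be convex: its Hessian may be as negative as any constant above $-c/4$, where $-c$ is the curvature. We prove that, once the cut-off is removed, the law of the solution at a point is exactly the Gibbs measure $e^{-4\pi U}$. The maximal and minimal ground states of the corresponding random field $\phi^4$ model on $\HH\times\Z^d$ are shown to have the laws of the maximal and minimal Gibbs states of the pure model on $\Z^d$, including at the critical point and in the ordered phase. The constant $1/4$ is optimal for uniqueness of solutions.
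\end{abstract}

\section{Introduction}

This paper proves a dimensional reduction theorem for a random field model whose potential may have several wells. We first say what such a theorem should assert. Following Parisi and Sourlas \cite{PS}, take a potential $U$ on $\R^n$, with gradient $U'$ and Hessian $U''$, and a solution of $-\Delta\phi+U'(\phi)=\xi$, where $\xi$ is a white noise on the plane. Dimensional reduction means that the law of $\phi$ at one point is
\begin{equation}\label{mu}
\mu(d\phi)=\mathrm{const}\cdot e^{-4\pi U(\phi)}\,d\phi .
\end{equation}
When the components of $\phi$ are indexed by a $d$-dimensional lattice, this identifies a disordered model in $d+2$ dimensions with a pure model in $d$ dimensions.

The usual explanation is supersymmetry. Zaboronsky \cite{Z}, generalizing Cardy \cite{C}, argued that a field theory invariant under an odd vector field $Q$ on a possibly curved source reduces to the zero locus of $Q$. As he points out, the argument is formal. It also leaves the reduced measure undetermined, because Gaussian determinants are absorbed into it. Le Floch, Patashuri and Trevisani \cite{LPT} have refined the path integral arguments in flat superspace, and Zhou \cite{Zh} found a reduction of Witten diagrams in anti-de Sitter space.

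The rigorous theory of the equation concerns the flat plane. Klein, Landau and Perez \cite{KLP} reduced the supersymmetric integral with a cut-off. Albeverio, De Vecchi and Gubinelli \cite{ADG} proved (\ref{mu}) for the equation itself under a convexity assumption; see \cite{ADG2,BD} for continuum models. For non-convex potentials the formula of \cite{ADG} retains a cut-off and a reweighting factor, and refers to a weak solution that is not explicitly determined. Non-convexity is a real obstacle: it allows multiple solutions, and reduction is false for the ground state of the three-dimensional random field Ising model \cite{I}. Yet it is just what a symmetry-breaking transition requires. (The theorem of Brydges and Imbrie \cite{BI} does reach a critical point, but concerns branched polymers.)

We show that a curved source removes the obstacle. Let $\HH=\{z=(x,y):y>0\}$, $r=|z|$ and $o=(0,1)$. Integrals, $L^2$ and white noise will refer to Lebesgue measure on $\HH$. Our equation is
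\begin{equation}\label{eq}
A\phi+U'(\phi)=y\,\xi,\qquad A\phi=-\mathrm{div}(y^2\nabla\phi)=-y\Delta(y\phi).
\end{equation}
It is invariant in law under horizontal translations and dilations. It is the Euler--Lagrange equation of the random field energy $\int(\frac12y^2|\nabla\phi|^2+U(\phi)-y\,\xi\cdot\phi)$. Hardy's inequality reads $A\ge\frac14$. So if $U''>-\frac14$, every solution is a ground state, that is, it minimizes the energy under compactly supported changes. This is the Breitenlohner--Freedman bound \cite{BF}.

Under this bound and a confinement condition we prove that (\ref{mu}) holds exactly, with no cut-off and no reweighting (Theorem 2). We then extend the result to infinite lattices, through the phase transition (Theorem 3). At curvature $-c$ the equation is $cA\phi+U'(\phi)=\sqrt c\,y\xi$, and rescaling $\phi$ turns it into (\ref{eq}). The bound becomes $U''>-c/4$, while $\mu$ does not change. Wells of any depth are therefore covered at a finite curvature.

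The relation to \cite{Z} is as follows; it serves only as motivation. Take the hyperbolic superplane, with metric $y^{-2}(dx^2+dy^2+2\,d\theta\,d\bar\theta)$. It is familiar as a target space \cite{DSZ}, and we use it as the source in the model (13) of \cite{Z}, with a constant target metric. Expansion in $\theta,\bar\theta$ gives the formal functional integral of (\ref{eq}). Put
\[
K_1=\partial_x,\quad K_2=x\partial_x+y\partial_y,\qquad q_1=x,\quad q_2=\tfrac12(r^2-1).
\]
Then $Q=\theta K_1+\bar\theta K_2+q_1\partial_{\bar\theta}-(q_2+2\theta\bar\theta)\partial_\theta$ is an odd Killing field with zero locus $o$.

We end the Introduction with a localization theorem: two Ward identities of $Q$ already determine the reduced measure. Let $u=(r^2+1)/2y$, the hyperbolic cosine of the distance from $o$, and let $\rho=1+\log u$. Direct computation gives
\begin{equation}\label{u}
K_\alpha u=q_\alpha/y,\qquad y^2|\nabla u|^2=u^2-1,\qquad Au=-2y .
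\end{equation}

Fix $m>0$ and write $m^2=\nu(\nu+1)$ with $\nu>0$. The Green function $g_m$ of $-\Delta+m^2y^{-2}$ is invariant under hyperbolic isometries, and $2\pi g_m(o,\cdot)$ is the Legendre function of the second kind of degree $\nu$, evaluated at $u$. Near the diagonal $g_m$ is $-\frac1{2\pi}\log|z-z'|$ plus a $C^1$ function. At large distance it decays like $u^{-1-\nu}$, as does its hyperbolic gradient. Hence
\[
Ih(z)=y^{-1}\int g_m(z,z')h(z')\,dz'
\]
solves $(A+m^2)Ih=yh$, and $\|Ih\|_\infty\le C\|h\|_2$.

The free field $X=I\xi$ is continuous, and its law is invariant under horizontal translations and dilations. The logarithmic singularity gives, for each component and $o_t=(t,1)$,
\begin{equation}\label{inc}
s_t^2:=\E\,(X_j(o_t)-X_j(o))^2=\frac{t^2}{4\pi}\log\frac1t+O(t^2),\qquad t\downarrow0 .
\end{equation}
The set $\{\rho\le k\}$ is covered by $O(e^k)$ hyperbolic unit balls, so $\sup|X|/\sqrt\rho$ has Gaussian tails.

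\st{Theorem 1}{\em Let $\xi_j$ be finitely or countably many independent white noises. Let $\phi_j,S_j$ be continuous random fields on the same probability space, whose suprema over compact sets have all moments, with $A\phi_j+S_j=y\xi_j$. Suppose that the law of $\phi$ is invariant under horizontal translations. Let $F\in C^2_b$ depend on finitely many components, and suppose that, as distributions on $\HH$,
\begin{equation}\label{ward}
\E\Big[F(\phi(o))\Big(K_\alpha\phi_j+\frac{q_\alpha}{2y}\,\xi_j\Big)\Big]=0,\qquad\alpha=1,2 .
\end{equation}
Then $\E\,\partial_jF(\phi(o))=4\pi\,\E[F(\phi(o))S_j(o)]$.}

\pf Let $\Gamma,\Pi,\Theta$ be the expectations of $F(\phi(o))$ times $\phi_j,\xi_j,S_j$ respectively. The functions $\Gamma$ and $\Theta$ are continuous. Since $K_1,K_2$ form a frame, (\ref{u}) and (\ref{ward}) give $d\Gamma=-\frac12\Pi\,du$. So $\Gamma$ is invariant under hyperbolic rotations about $o$. Thus $\Gamma=\gamma(u)$, and $\Pi=-2\gamma'(u)$ away from $o$.

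By (\ref{u}), $A\Gamma=-(u^2-1)\gamma''-2y\gamma'$. The equation $A\Gamma+\Theta=y\Pi$ therefore becomes $(u^2-1)\gamma''(u)=\Theta$. Integrate twice and use $u(o_{\pm t})=1+t^2/2$. This gives
\begin{equation}\label{two}
2\Gamma(o)-\Gamma(o_t)-\Gamma(o_{-t})=(\Theta(o)+o(1))\,t^2\log(1/t).
\end{equation}

By translation invariance the left side is
\[
\E\big[(F(\phi(o_t))-F(\phi(o)))(\phi_j(o_t)-\phi_j(o))\big].
\]
Since $A(\phi-X)=m^2X-S$, the local Lipschitz norms of $\phi_k-X_k$ have all moments. Write $X_k(o_t)-X_k(o)=s_t\,\xi_k(e_t)$ with $\|e_t\|_2=1$. By Taylor's formula the last display equals
\[
s_t^2\sum_k\E[\partial_kF(\phi(o))\,\xi_k(e_t)\xi_j(e_t)]+o(s_t^2).
\]
For a test function $h$ we have $\la e_t,h\ra=O(t/s_t)$, so $e_t\to0$ weakly. Hence $\xi_k(e_t)\xi_j(e_t)-\delta_{jk}$, an element of the second Wiener chaos, tends weakly to $0$ in $L^2$. Comparison with (\ref{inc}) and (\ref{two}) proves the Theorem. $\Box$

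\st{Corollary}{\em If $\phi$ has $n$ components, $S=U'(\phi)$ with $U\in C^2$, and (\ref{ward}) holds for all $F$ and $j$, then $\phi(o)$ has law $\mu$.}

\medskip Indeed, the law of $\phi(o)$ multiplied by $e^{4\pi U}$ has zero distributional gradient.

\section{Derivation of the main result}

We assume that $U=U_0+V$, where $U_0,V\in C^3(\R^n)$ have polynomially bounded derivatives up to order three, and
\begin{equation}\label{H}
U_0''\ge m^2>0,\qquad \sup|V'|<\infty,\qquad U''\ge-\kappa,\quad 0\le\kappa<\tfrac14 .
\end{equation}
The first two conditions express confinement. For instance, if $U$ is uniformly convex outside a compact set, they hold with $V$ a large negative multiple of $\sqrt{1+|\phi|^2}$.

Let $f$ be smooth and non-increasing, equal to $1$ on $(0,1]$ and to $0$ on $[\frac32,\infty)$. For $R\ge1$ put $f_R=f(y/R)$ and $U_R=U_0+f_RV$. Consider
\begin{equation}\label{cut}
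A\phi+U_R'(\phi)=y\,\xi .
\end{equation}
This coincides with (\ref{eq}) for $y<R$. Call a function {\em tempered} if it is $O(\rho^N)$ for some $N$.

\st{Theorem 2}{\em Assume (\ref{H}). Almost surely (\ref{cut}) has exactly one continuous tempered solution $\phi_R$. For every $z\in\HH$ the law of $\phi_R(z)$ converges to $\mu$, together with all moments, as $R\to\infty$. The pairs $(X,\phi_R)$ are tight for locally uniform convergence. Every limit point solves (\ref{eq}) on all of $\HH$, and its value at each point has law $\mu$.}

\medskip We first establish estimates by the maximum principle. Next we derive the two Ward identities, one of which carries a weight located at height $R$. The main step is to remove this weight. Without convexity we have no pathwise control of the effect of distant noise, so we prove a loss of memory in law.

\subsection*{Estimates}

Let $\cX$ be the separable Banach space of continuous $X:\HH\to\R^n$ with $X/\rho\to0$ as $u\to\infty$, normed by $\|X\|=\sup|X|/\rho$. The constants $C,N$ may change from line to line, and $M$ stands for $C(1+\|X\|)^N$. Constants may depend on $R$ unless we say otherwise. Call a function {\em moderate} if it is $O(\rho^N(1+y^{-1/2}))$. Let $B=\HH\cap\{r<1\}$. Choose $\sigma\in(0,\frac12)$ and $\beta\ge1$ with
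\[
c_0:=\min\{m^2,\ \sigma(1-\sigma)-\kappa\}>0,\qquad \sigma(1+1/\beta)<\tfrac12 .
\]
Put $c_R=-\kappa$ for $y\le2R$ and $c_R=m^2$ for $y>2R$. Then $U_R''\ge c_R$.

Let $\sigma\le s\le\frac12$. The formula
\begin{equation}\label{pow}
A(r^\gamma y^{-s})=\Big(s(1-s)-\gamma(\gamma+2-2s)\frac{y^2}{r^2}\Big)r^\gamma y^{-s}
\end{equation}
gives $(A-\kappa)y^{-s}\ge c_0y^{-s}$. So $\omega_s=1+Ly^{-s}$ satisfies $(A+c_R)\omega_s\ge\frac{c_0}2\omega_s$ for large $L=L(R)$. For small $\tau>0$ and large $\ell$ we also have
\begin{equation}\label{bar}
(A+c_R)(\omega_s\psi)\ge\tfrac{c_0}4\,\omega_s\psi\quad\text{for }\ \psi=u^\tau,\ \ (\ell+\rho)^N,\ \ (\ell^2+r^2)^{-1-\tau}.
\end{equation}
To see this, use $A(\omega\psi)=\psi A\omega+\omega A\psi-2y^2\nabla\omega\cdot\nabla\psi$ and $y|\nabla\omega_s|\le\omega_s$. For the first two choices, (\ref{u}) and $y\le2u$ bound $|A\psi|+y|\nabla\psi|$ by a small multiple of $\psi$. For the third, $A\psi\ge-4\tau(1+\tau)\psi$, and the cross term is at least $-4L\ell^{-s}\psi$.

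\st{Lemma 1}{\em Let $\Omega\subset\HH$ be open, and let $c\ge c_R$ be a locally bounded function. Let a moderate vector function $w$ and a scalar function $\psi\ge0$ belong to $H^2_{loc}(\Omega)$ and be continuous up to $\partial\Omega\cap\HH$. Suppose that
\[
\frac w{|w|}\cdot Aw+c|w|\le(A+c)\psi\quad\text{where }w\ne0,
\]
and that $|w|\le\psi$ on $\partial\Omega\cap\HH$. Then $|w|\le\psi$ in $\Omega$.}

\pf Let $\Xi=u^\tau\omega_{1/2}$. If $t=\sup(|w|-\psi)/\Xi$ is positive, it is attained at an interior point, because $w$ is moderate. Near that point $|w|>\psi$ and $A|w|\le\frac w{|w|}\cdot Aw$, so $(A+c_R)(|w|-\psi)\le0$. The function $e=t\Xi+\psi-|w|$ has a zero minimum at the point. By (\ref{bar}), $Ae$ is bounded below by a positive constant nearby. This contradicts the strong maximum principle. $\Box$

\st{Lemma 2}{\em Let $W\ge c_R$ be a tempered symmetric matrix function. If $g$ is moderate, or $g=yh$ with $h\in L^2$, then $(A+W)w=g$ has a unique moderate solution $w=Gg$. With constants independent of $W$ and $n$:

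(a) if $|g|\le\rho^N(1+y^{-s})$, then $|Gg|\le C\rho^N(1+y^{-s})$;

(b) $|G(yh)|\le C\|h\|_2(1+y^{-\sigma})$;

(c) for a test function $\varphi$, $|G\varphi|\le C_\varphi(1+y^{-\sigma})(1+r)^{-2-2\tau}$, and $\la\varphi,Gg\ra=\la G\varphi,g\ra$ whenever $g$ is bounded or $g=yh$;

(d) if $|g|\le y^{-\sigma}$, or $g=yh$ with $h$ in the unit ball of $L^2(B)$, then $|Gg|\le Cy^{-\sigma}$ with $C$ independent of $R$.}

\pf Uniqueness follows from Lemma 1. By Hardy's inequality the Dirichlet problem is solvable on every hyperbolic ball. Bound its solution by Lemma 1, using the following barriers:
\[
\text{(a) } C\omega_s(\ell+\rho)^N;\qquad \text{(b) } I|h|+C\|h\|_2\,\omega_\sigma;\qquad\text{(c) } C\omega_\sigma(\ell^2+r^2)^{-1-\tau}.
\]
For (d) use $Cy^{-\sigma}$ and $I|h|+Cy^{-\sigma}$, noting that here $I|h|\le C\min(1,1/y)\le Cy^{-\sigma}$. Let the ball grow and use interior estimates. The symmetry of the Dirichlet Green operators passes to the limit by dominated convergence. $\Box$

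\st{Lemma 3}{\em Let $X\in\cX$, let $p\ge0$ be a bounded function, and let $|g|\le M\rho^N$. The equation
\begin{equation}\label{gen}
A\phi+U_R'(\phi)+p\phi=(A+m^2)X+g
\end{equation}
has a unique continuous tempered solution. Uniformly in $R$,
\begin{equation}\label{apr}
|\phi|+y|\nabla(\phi-X)|\le M\rho^N .
\end{equation}
Let $G$ correspond to $W=U_R''(\phi)+p$. Add $yh+g_1$ to the right side of (\ref{gen}), where $\|h\|_2\le\eps\le1$ and $|g_1|\le\min\{\eps(1+y^{-\sigma}),M\rho^N\}$. Then the increment $\eta$ of the solution satisfies
\begin{equation}\label{dif}
|\eta|\le C\eps(1+y^{-\sigma}),\qquad|\eta-G(yh+g_1)|\le M\eps^{1+1/\beta}\rho^N(1+y^{-1/2}).
\end{equation}}

\pf For $w=\phi-X$, the equation and (\ref{H}) give $\frac w{|w|}\cdot Aw+m^2|w|\le M\rho^N$. Impose $w=0$ on the boundary of a hyperbolic ball. The barrier $M(\ell+\rho)^N$ bounds $w$ independently of the ball and of $R$. The same bound holds along the linear homotopy to $(A+m^2)w=0$, so the Leray--Schauder theorem gives a solution on the ball. Exhaustion and interior estimates on hyperbolic unit balls give existence and (\ref{apr}).

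The increment solves $(A+\bar W)\eta=yh+g_1$, where $\bar W=p+\int_0^1U_R''(\phi+t\eta)\,dt\ge c_R$. Lemma 2 gives uniqueness and the first bound in (\ref{dif}). Moreover $\eta-G(yh+g_1)=G((W-\bar W)\eta)$, and $|W-\bar W|\le M\rho^N|\eta|^{1/\beta}$ by (\ref{apr}). Lemma 2(a) with $s=\frac12$ gives the second bound. $\Box$

\medskip Write $\Phi_R(X)$ for the solution with $p=g=0$, so that $\phi_R=\Phi_R(I\xi)$. By compactness and uniqueness, $\Phi_R$ is continuous from $\cX$ to $C(\HH)$, and
\begin{equation}\label{scale}
\Phi_R(X)(R\,\cdot)=\Phi_1(X(R\,\cdot)).
\end{equation}
By (\ref{dif}), the map $h\mapsto\Phi_R(X+Ih)(z)$ is Lipschitz on $L^2$ and Fr\'echet differentiable, with derivative $h\mapsto G(yh)$. The derivative is norm continuous. This follows from the resolvent identity $G_1-G_2=G_1(W_2-W_1)G_2$ and the estimate just used.

\subsection*{The Ward identities}

Let $R\ge2$. Put $\varpi_1=0$, $\varpi_2=2(K_2f_R)/q_2$ and
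\[
\Upsilon_\alpha=\exp\int\varpi_\alpha V(\phi_R).
\]
Thus $q_\alpha\varpi_\alpha=2K_\alpha f_R$ for both values of $\alpha$. The weight $\Upsilon_2$ is the analogue of the flat weight in \cite{KLP,ADG}. The function $\varpi_2$ is $O(r^{-2})$ and is supported in $R\le y\le2R$. So $\log\Upsilon_2$ is Lipschitz under shifts of $\xi$ by $L^2$ functions, and $\Upsilon_2$ has all moments by Gaussian concentration.

\st{Lemma 4}{\em For $\phi=\phi_R$ and $F\in C_b^2$, identity (\ref{ward}) holds with $F(\phi(o))$ replaced by $\cF=\Upsilon_\alpha F(\phi(o))$.}

\pf We drop the index $\alpha$. Let $\vartheta_t$ be the flow of $K$. The formula $yO_th=(yh)\circ\vartheta_t$ defines an orthogonal group on $L^2$. Its generator is $b=K_1$ or $b=K_2+1$, on the maximal domain. In both cases direct computation gives the operator identity
\begin{equation}\label{com}
Aq-qA=-2\,y\,b\,y .
\end{equation}

Let $D$ be the Malliavin derivative \cite{N}. Suppose that $\cF,\cG\in\mathbb D^{1,2}$ and $\E\|bD\cG\|_2^2<\infty$. Then
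\begin{equation}\label{chaos}
\frac d{dt}\Big|_{t=0}\E[\cF(\xi)\,\cG(O_t\xi)]=-\E\la D\cF,bD\cG\ra .
\end{equation}
Indeed, in terms of chaos kernels the expectation is $\sum_kk!\la\cF_k,O_{-t}^{\otimes k}\cG_k\ra$. The derivative of the $k$th term is bounded by $k\,k!\|\cF_k\|\,\|(b\otimes1)\cG_k\|$. This is summable by the Cauchy--Schwarz inequality, so we may differentiate termwise.

Take $\cG=\la\varphi,\phi\ra$ for a test function $\varphi$, and put $\chi=G\varphi$. By Lemmas 2 and 3, $\cF,\cG\in\mathbb D^{1,2}$ and $D\cG=y\chi$. Lemma 2(c) and interior estimates give
\[
|b(y\chi)|\le M\rho^N(1+y^{-\sigma})(1+r)^{-1-2\tau}.
\]
This is square integrable because $\sigma<\frac12$, so (\ref{chaos}) applies.

Consider its left side. The solution with noise $O_t\xi$ is $\phi^t\circ\vartheta_t$, where $\phi^t$ has noise $\xi$ and cut-off $f_R\circ\vartheta_{-t}$. Apply (\ref{dif}) with $g_1=(f_R-f_R\circ\vartheta_{-t})V'(\phi^t)$, and then Lemma 2(c). The left side of (\ref{chaos}) is
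\begin{equation}\label{lhs}
\E\big[\cF\,\big(\la\varphi,K\phi\ra+\la\chi,(Kf_R)V'(\phi)\ra\big)\big].
\end{equation}

For the right side, put $h=b(y\chi)$. By (\ref{com}), $yh=\frac12q\varphi-\frac12(A+W)(q\chi)$. Since $q\chi$ is moderate, it follows that $G(yh)=\frac12G(q\varphi)-\frac12q\chi$. The variation $q\chi$ does not affect $F(\phi(o))$, because $q(o)=0$. Hence
\[
\la D\cF,h\ra=\tfrac12\la D\cF,q\varphi/y\ra-\cF\,\la\chi,(Kf_R)V'(\phi)\ra .
\]
In (\ref{chaos}) the last term cancels the last term of (\ref{lhs}). Gaussian integration by parts gives $\E\la D\cF,q\varphi/y\ra=\E[\cF\,\xi(q\varphi/y)]$, which completes the proof. $\Box$

\subsection*{Loss of memory}

Split $X$ into the independent parts $X_{in}=I(1_B\xi)$ and $X_{out}=X-X_{in}$. Both lie in $\cX$ almost surely. Let $\cX_B$ be the closure of $IL^2(B)$ in $\cX$. With the law of $X_{in}$ it is an abstract Wiener space, whose expectation we denote by $\E_B$.

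The next lemma compensates a change of the outer noise by a change of the inner noise. The feedback term is borrowed from the asymptotic coupling of Markov processes, see \cite{HMS}. Our equation is elliptic, so the shift is anticipating and Girsanov's theorem does not apply. We use instead the following theorem of Kusuoka \cite[Theorem 6.4]{Ku}; see also \cite[\S4.1]{N}.

{\em Let $v:\cX_B\to L^2(B)$ be measurable. Suppose that for every $\zeta$ the map $h\mapsto v(\zeta+Ih)$ is differentiable, with a derivative that is Hilbert--Schmidt and continuous in that norm. Suppose that $T\zeta=\zeta+Iv(\zeta)$ is bijective and that $1+Dv$ is invertible. Then $\E_B[\cJ\cdot Y\circ T]=\E_BY$ for all Borel $Y\ge0$, where}
\[
\cJ=|{\det}_2(1+Dv)|\exp\big(-D^*v-\tfrac12\|v\|_2^2\big).
\]
Here $\det_2$ is the Carleman--Fredholm determinant and $D^*$ is the Skorokhod integral.

\st{Lemma 5}{\em Let $a,\tilde a\in\cX$ have norm at most $k$ and be annihilated by $A+m^2$ in $B$. For every $R$ there is a map $T$ as above such that, for every $\zeta\in\cX_B$,
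\begin{equation}\label{close}
\Phi_R(a+\zeta)-\Phi_R(\tilde a+T\zeta)=O(r^\beta y^{-\sigma})\quad\text{in }B .
\end{equation}
Moreover $\E_B\max(-\log\cJ,0)\le C_k$, with $C_k$ independent of $R,a,\tilde a$.}

\pf In this proof $M=C(1+k+\|\zeta\|)^N$, and the constants in all displayed bounds are independent of $R$. Put $p=\beta(\beta+2)\,y^2r^{-2}1_B$. Let $\phi=\Phi_R(a+\zeta)$, and let $\tilde\phi$ be the solution, given by Lemma 3, of
\[
A\tilde\phi+U_R'(\tilde\phi)+p\tilde\phi=(A+m^2)(\tilde a+\zeta)+p\phi .
\]
Set $\delta=\phi-\tilde\phi$ and $v=p\delta/y$. By uniqueness, $\tilde\phi=\Phi_R(\tilde a+T\zeta)$.

Let $\tilde v,\tilde T$ be defined in the same way with $a$ and $\tilde a$ exchanged. At the point $T\zeta$ the exchanged feedback equation is solved by $\phi$. So $\tilde v(T\zeta)=-v(\zeta)$ and $\tilde TT=\mathrm{id}$. By symmetry $T\tilde T=\mathrm{id}$.

In $B$ we have $\frac\delta{|\delta|}\cdot A\delta+(p-\kappa)|\delta|\le0$ and $\rho\le1+\log(1/y)$. By (\ref{apr}), $|\delta|\le My^{-\sigma}$ on the semicircle $r=1$. Lemma 1 and (\ref{pow}) give
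\begin{equation}\label{del}
|\delta|\le Mr^\beta y^{-\sigma}\quad\text{in }B .
\end{equation}
This proves (\ref{close}), and shows that $\|v\|_2\le M$.

Let a dot denote the derivative in the direction $Ih$, with $h$ in the unit ball of $L^2(B)$. By Lemma 3 and the remark after it, the derivatives of $\phi(z)$ and $\tilde\phi(z)$ exist and are norm continuous under shifts by $IL^2(B)$. With $W=U_R''(\phi)$ and $\tilde W=U_R''(\tilde\phi)$ they satisfy
\[
(A+W)\dot\phi=yh,\qquad(A+\tilde W+p)\dot{\tilde\phi}=yh+p\dot\phi .
\]
Lemma 2(d) gives $|\dot\phi|+|\dot{\tilde\phi}|\le Cy^{-\sigma}$. Subtracting the equations,
\[
(A+\tilde W+p)\dot\delta=(\tilde W-W)\dot\phi .
\]
By (\ref{del}) and the choice of $\beta$, the right side is bounded in $B$ by
\[
M\rho^N|\delta|^{1/\beta}y^{-\sigma}\le M\,r\,y^{-1/2}.
\]
Apply Lemma 1 in $B$ with the barrier $Mry^{-1/2}$, using (\ref{pow}) with $\gamma=1$ and $s=\frac12$. We get $|\dot\delta|\le Mry^{-1/2}$, hence $|\dot v|\le Mr^{-1/2}$, uniformly in $h$. Therefore
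\[
\|Dv\|_{HS}^2\le n\int_B\sup_h|\dot v(z)|^2\,dz\le M .
\]
By dominated convergence $v$ is differentiable and $Dv$ is continuous in the required sense. By the chain rule $1+Dv$ has the inverse $1+D\tilde v(T\zeta)$. So Kusuoka's theorem applies.

Since $\|T\zeta\|\le M$, we also have $\|D\tilde v(T\zeta)\|_{HS}\le M$. For Hilbert--Schmidt operators with $(1+S)(1+\tilde S)=1$,
\[
{\det}_2(1+S)\,{\det}_2(1+\tilde S)=e^{\mathrm{tr}\,S\tilde S},\qquad|{\det}_2(1+\tilde S)|\le e^{\|\tilde S\|_{HS}^2/2}.
\]
Thus $\log|\det_2(1+Dv)|\ge-M$. Finally $\E_B(D^*v)^2\le\E_B(\|v\|_2^2+\|Dv\|_{HS}^2)\le C_k$. These bounds give the estimate for $\log\cJ$. $\Box$

\st{Lemma 6}{\em Let $\cK\subset\HH$ be compact, and let $H$ be a bounded Lipschitz function on $C(\cK;\R^n)$. For every square integrable random variable $Z$,}
\[
\mathrm{Cov}\big(Z,\,H(\phi_1(\eps\,\cdot))\big)\to0\qquad\text{as }\eps\downarrow0 .
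\]

\pf We may assume $|H|\le1$. It suffices to show that every weak $L^2$ limit $Y$ of $H(\phi_1(\eps_l\,\cdot))$, with $\eps_l\to0$, is constant. By Mazur's lemma, convex combinations of later and later terms converge to $Y$ almost surely. Define $Y$ on all of $\cX$ as their upper limit. Then $Y(X)=Y(\tilde X)$ whenever $(\Phi_1(X)-\Phi_1(\tilde X))(\eps\,\cdot)\to0$ uniformly on $\cK$. Put
\[
Y_R(X)=Y(X(R\,\cdot)),\quad \bar Y_R(a)=\E_BY_R(a+\zeta),\quad e_R(a)=\E_B|Y_R(a+\zeta)-\bar Y_R(a)| .
\]
Conditioning $Y_R$ on the noise outside $B$ is equivalent, by dilation, to conditioning $Y$ on the noise outside $B/R$. By martingale convergence, $\E\,e_R(X_{out})\to0$ and $\mathrm{Var}\,\bar Y_R(X_{out})\to\mathrm{Var}\,Y$ as $R\to\infty$.

Let $a,\tilde a$ be as in Lemma 5. Since $\beta>\sigma$, (\ref{scale}) and (\ref{close}) give $Y_R(a+\zeta)=Y_R(\tilde a+T\zeta)$. Split the expectation according to whether $\cJ\ge e^{-t}$. For every $t>0$,
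\[
|\bar Y_R(a)-\bar Y_R(\tilde a)|\le\E_B|Y_R(\tilde a+T\zeta)-\bar Y_R(\tilde a)|\le e^te_R(\tilde a)+2C_k/t .
\]
Take for $a,\tilde a$ two independent copies of $X_{out}$. Let $R$, then $t$, then $k$ tend to infinity. The left side is bounded and tends to zero in probability. Hence $\mathrm{Var}\,Y=0$. $\Box$

\medskip\noindent{\em Proof of Theorem 2.} Existence, uniqueness, tightness and uniform moment bounds follow from Lemma 3. For a test function $\varphi$ put
\[
\cO_\alpha(\phi)=F(\phi(o))\,\Big\la\varphi,\ K_\alpha\phi+\frac{q_\alpha}{2y^2}\big(A\phi+U'(\phi)\big)\Big\ra .
\]
After integration by parts this is a polynomially bounded function on some $C(\cK;\R^n)$, Lipschitz on bounded sets. For large $R$, Lemma 4 gives $\E\,\cO_1(\phi_R)=0$ and $\E[\Upsilon_2\cO_2(\phi_R)]=0$. By (\ref{scale}) the second identity reads
\begin{equation}\label{ZR}
\E[Z_R\,\cO_2(\phi_1(\cdot/R))]=0,\qquad Z_R=\exp\int\frac{4yf'(y)}{r^2-R^{-2}}\,V(\phi_1).
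\end{equation}
The exponents have bounded means and bounded Lipschitz constants for $R\ge2$. So $Z_R$ converges in $L^2$ to a positive variable $Z$. By truncation and (\ref{apr}), Lemma 6 applies to $\cO_2$. It gives $\E Z\cdot\E\,\cO_2(\phi_R)\to0$.

Every limit point of $(X,\phi_R)$ therefore satisfies (\ref{ward}). It also solves (\ref{eq}), has the required moments, and is invariant in law under horizontal translations. By the Corollary, $\phi(o)$ has law $\mu$. Hence the law of $\phi_R(o)$ tends to $\mu$. Finally, $\phi_R(z)$ has the same law as $\phi_{R/y}(o)$. $\Box$

\section{Applications and conclusions}

We now pass to an infinite lattice, where the reduced theory can have a phase transition. Let $P$ be a polynomial of even degree at least four with positive leading coefficient. Let $J\ge0$ and $d\ge0$. On $\HH\times\Z^d$ consider
\begin{equation}\label{lat}
\cA\phi_j+P'(\phi_j)=y\,\xi_j,\qquad\cA\phi_j=A\phi_j+J\sum_{k\sim j}(\phi_j-\phi_k).
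\end{equation}
A solution is now called tempered if $|\phi_j|\le C(\rho+|j|)^N$ for some $C,N$. The pure model on $\Z^d$ has the Hamiltonian
\begin{equation}\label{pure}
4\pi\Big(\frac J2\sum_{\text{edges }jk}(\phi_j-\phi_k)^2+\sum_jP(\phi_j)\Big).
\end{equation}
A Gibbs measure is called tempered if it is carried by polynomially bounded sequences.

\st{Theorem 3}{\em Suppose that $\min P''>-\frac14$. Almost surely (\ref{lat}) has a maximal tempered solution $\phi^+$ and a minimal one $\phi^-$, and both are measurable functions of the noise. For every $z\in\HH$, the law of $(\phi_j^+(z))_{j\in\Z^d}$ is the stochastically largest tempered Gibbs measure of (\ref{pure}), and the law of $(\phi^-_j(z))_{j\in\Z^d}$ is the smallest. In particular, the tempered solution is almost surely unique if and only if the tempered Gibbs measure is unique.}

\medskip The hypothesis does not restrict the pure model. Replacing $\phi$ by $\eps\phi$ in (\ref{pure}) multiplies $\min P''$ by $\eps^2$, so every model of this form, at every temperature, is covered.

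\pf Write $P=P_0+P_1$ with $P_0''\ge1$ and $P_1'$ bounded and non-negative. For this take $P_1'(t)=\int_t^\infty\psi$, where $\psi\in C_c^\infty$ satisfies $\psi\ge\max(0,1-P'')$. We set $m=1$.

We shall use a one-sided form of Lemma 1: if $w$ is tempered and $(\cA+c_R)w_j\le0$ wherever $w_j>0$, then $w\le0$. The proof is the same, with $\Xi$ replaced by $e^{\tau'|j|}\Xi$ for small $\tau'>0$. At the point of contact the lattice term has the right sign because $J\ge0$.

Let $\Lambda_0\subset\Lambda$ be finite cubes. Consider (\ref{lat}) in $\Lambda$, with a polynomially bounded sequence $\eta$ prescribed outside $\Lambda$, and with $P$ replaced at site $j$ by $P_0+f_R1_{j\in\Lambda_0}P_1$. This is an equation of the form (\ref{cut}) satisfying (\ref{H}). Denote its solution by $\phi^{R,\Lambda_0,\Lambda}$. Comparison gives
\begin{equation}\label{latb}
|\phi_j^{R,\Lambda_0,\Lambda}-X_j|\le M(\ell+\rho+|j|)^N
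\end{equation}
uniformly in $R,\Lambda_0,\Lambda$. Here $M$ depends on $\eta$ and is polynomial in $\sup_{j,z}|X_j|/(\rho+|j|)$, which has all moments.

Take $\eta=0$ and let $\Lambda\uparrow\Z^d$. By compactness and comparison the solutions converge locally uniformly to the unique tempered solution $\phi^{R,\Lambda_0}$ of the infinite cut-off system. Since $P_1'\ge0$, comparison also shows that $\phi^{R,\Lambda_0}$ decreases in $R$ and in $\Lambda_0$, and dominates every tempered solution of (\ref{lat}). By (\ref{latb}) its limit $\phi^+$ is a tempered solution, and so it is the maximal one. Maximality makes it covariant under horizontal translations and dilations. It is therefore enough to treat $z=o$.

We next carry Lemma 4 through the three limits. The Lipschitz constant of $\log\Upsilon_2$ is bounded uniformly in $\Lambda$, because the constants of Lemma 2 do not depend on $n$. Its mean is bounded by (\ref{latb}). So the weighted identities hold for $\phi^{R,\Lambda_0}$.

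As $R\to\infty$, the quantity inside the expectation in (\ref{ward}), paired with a test function, converges in $L^2$ by monotonicity and (\ref{latb}). As in (\ref{ZR}), $\Upsilon_2=Z_R(X(R\,\cdot))$ with $Z_R\to Z>0$ in $L^2$. Dilations of white noise are mixing, so $\Upsilon_2$ converges weakly to the positive constant $\E Z$. The weight thus drops out. Letting $\Lambda_0\uparrow\Z^d$, we obtain (\ref{ward}) for $\phi^+$.

Apply Theorem 1, with $F$ a product of a function of the spins in a finite set and a function of finitely many spins outside it. The argument of the Corollary identifies the conditional law of the former given all the outside spins. Hence the law of $\phi^+(o)$ is a tempered Gibbs measure.

To see that it is the largest, take $\Lambda_0=\Lambda$ and any $\eta$. As $R\to\infty$ the solutions decrease to a solution $\phi^{\Lambda,\eta}$ in $\Lambda$ without cut-off. By Theorem 2, $\phi^{\Lambda,\eta}(o)$ has the finite volume Gibbs law $\mu_\Lambda^\eta$. By (\ref{latb}), all limit points of $\phi^{\Lambda,\eta}$ as $\Lambda\uparrow\Z^d$ are tempered solutions of (\ref{lat}), so they lie below $\phi^+$. Thus
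\[
\limsup_\Lambda\mu_\Lambda^\eta(F)\le\E F(\phi^+(o))
\]
for every bounded, continuous, increasing local $F$. Integrating over $\eta$ with respect to a tempered Gibbs measure and using Fatou's lemma gives the domination. The substitution $\phi\to-\phi$ handles $\phi^-$.

Finally, if the Gibbs measure is unique, then $\phi^-(z)\le\phi^+(z)$ have the same law and so coincide. Conversely, if $\phi^-=\phi^+$, the largest and smallest Gibbs measures agree. $\Box$

\medskip The magnetization and all correlation functions along $\Z^d$ of these ground states are therefore those of the pure model. The threshold in Theorem 3 cannot be lowered, even for $d=0$, where the Gibbs measure is always unique.

\st{Proposition}{\em If $\min P''<-\frac14$, then almost surely $A\phi+P'(\phi)=y\xi$ has more than one tempered solution.}

\pf Choose $t_0$ with $P''(t_0)<-\frac14$. Choose $t_1$ so large that $(P'(t_1+s)-P'(t_1))/s\ge1$ for all $s\ne0$. Let $\phi_0$ be smooth, equal to $t_0$ on a large hyperbolic ball and to $t_1$ outside a compact set $\cK$. Hardy's constant is optimal, so $A+P''(\phi_0)$ has a negative first Dirichlet eigenvalue $-\lambda$ on an open ball containing $\cK$. Let $\chi\ge0$ be the eigenfunction, extended by zero.

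Take $m=1$, and let $X_0$ be the bounded solution of $(A+1)X_0=A\phi_0+P'(\phi_0)$. Suppose that $X=X_0+X_1$ with $\|X_1\|\le\eps^2$. Put $e=\eps^2(10+\rho)$, so that $|X_1|\le e$ and $|Ae|\le e/2$. Write $\mathcal N(\phi)=A\phi+P'(\phi)-(A+1)X$.

The quantity $\mathcal N(\phi_0+X_1-e)$ is at most $-e/2$ outside $\cK$, and is $O(\eps^2)$ on $\cK$. Adding $\eps\chi$ to the argument adds at most $\eps\chi(-\lambda+O(\eps))$, in the sense of distributions. So for small $\eps$, $\underline\phi=\phi_0+X_1-e+\eps\chi$ is a subsolution. Likewise $\overline\phi=\phi_0+X_1+e-\eps\chi$ is a supersolution, and $\underline\phi>\overline\phi$ on $\cK$.

For large $C$, the functions $X\pm C(10+\rho)$ are a supersolution and a subsolution enclosing both. Monotone iteration on exhausting balls gives one tempered solution above $\underline\phi$ and another below $\overline\phi$. The law of $X$ has full support in $\cX$, so this happens with positive probability. By ergodicity of horizontal translations, non-uniqueness holds almost surely. $\Box$

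\medskip For the hyperbolic source, then, the reduction proposed in \cite{Z} is a theorem about the stochastic equation, and the measure left undetermined there is Lebesgue measure. We have not treated general $Q$-invariant Lagrangians, curved targets, or continuum models that need renormalization, and we make no claim about non-convex potentials on the flat plane. For general $U$ we have also not shown that the limit of the whole field in Theorem 2 is unique in law; only its one-point law is identified.

\end{document}
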